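\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fp{\mathfrak{p}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{center}
{\Large\sc Poisson-Lie structures and integrable deformations of Lotka-Volterra systems in any dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}
\noindent
The quadratic Poisson bracket of the three-dimensional Lotka-Volterra (LV) equations is known to be a Poisson-Lie structure. The corresponding question is solved here in every dimension, with no ansatz on the group. An LV bracket is a Poisson-Lie structure if and only if some set of mutually non-interacting species carries half the rank of the interaction matrix. Conversely, a Poisson-Lie group has LV coordinates near the identity if and only if its dual Lie algebra is a semidirect product of two abelian algebras with diagonalizable action. This rests on a new analytic linearization theorem, valid without coboundary or non-resonance assumptions. The deformations compatible with a non-resonant diagonal coproduct are also determined, and Liouville integrable deformations of $3N$-dimensional LV systems, with between $2N$ and $3N$ deformation parameters, are constructed.
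\end{abstract}

\section{Introduction}

Let $A=(a_{ij})$ be a real skew-symmetric $n\times n$ matrix. The conservative Lotka-Volterra (LV) equations
\be
\dot x_i=x_i\Big[\sum_{j=1}^n a_{ij}\,x_j+d_i\Big],\qquad d=Ac,\quad c\in\R^n,
\label{LV}
\ee
are generated by $\mathcal H=\sum_i(x_i+c_i\log x_i)$ and the log-canonical bracket
\be
\{x_i,x_j\}=a_{ij}\,x_ix_j,
\label{piA}
\ee
which we denote by $\pi_A$ (see~\cite{Nutku,Plank}). For $n=3$, Ballesteros, Blasco and Musso~\cite{BBM} discovered that
\be
\{X,Y\}=\alpha XY,\qquad \{X,Z\}=\beta XZ,\qquad \{Y,Z\}=\gamma YZ
\label{three}
\ee
is a Poisson-Lie (PL) structure on a solvable group. From this they derived $3N$-dimensional integrable systems and a two-parameter integrable deformation of the LV equations. They left open the extension to four and more dimensions.

Further deformations for $\alpha+\beta=0$ were found in~\cite{book}, and all three-dimensional PL groups were listed in~\cite{class}. In higher dimension, integrable LV systems have been deformed by adding constants to the bracket~\cite{EKV} or by modifying the Hamiltonian~\cite{MKQ}. Large Liouville integrable families were found in~\cite{KMQ}, and torus-invariant deformations of log-canonical brackets were studied in~\cite{LM}. To our knowledge, it has not been determined which of the brackets (\ref{piA}) are PL structures, or for which groups.

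In this paper we answer both questions. The first answer is a rank condition on $A$ (Theorem~\ref{T1}). For $n=4$ it reads
\be
a_{12}a_{13}a_{14}a_{23}a_{24}a_{34}\,(a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23})=0.
\label{four}
\ee
The second answer is that every Lie bialgebra structure on the linear part of such a bracket comes from a compatible local group law (Theorem~\ref{T2}).

The latter is a linearization theorem. A PL group is known to be linearizable at the identity when its dual Lie bialgebra is a coboundary~\cite{AM}, a result that extends~\cite{GW,EEM}. Linearizability fails for the standard structure on $SU(3)$~\cite{CGR}. Other examples of both kinds are in~\cite{Chloup}, and a criterion for groups with a flat left-invariant metric is given in~\cite{Bahayou}. The coboundary hypothesis already fails for the group of~\cite{BBM}. Our hypothesis involves only the bracket of the dual Lie algebra, and its cobracket is arbitrary.

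Section 2 contains the rank condition and an explicit family of group laws. The PL groups with LV coordinates are characterized in Section 3. In Section 4 the deformations of the bracket are computed for a fixed coproduct, and in Section 5 they are used to build integrable systems. A few remarks end the paper.

\section{Lotka-Volterra brackets as Poisson-Lie structures}

A bivector on a (local) Lie group $G$ is \emph{multiplicative} if the product $G\times G\to G$ preserves the bracket, and a PL structure is a multiplicative Poisson bivector. We use the following standard facts~\cite{CP,LW}. A multiplicative bivector is analytic, vanishes at the identity and changes sign under inversion. It is determined by its linear part at the identity, which is a cocycle $\fg\to\Lambda^2\fg$. The linear part of a PL structure is a Lie bracket on $\fg^*$, and local PL groups correspond to Lie bialgebras.

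Fix a point $e\in\R^n$, and put $I=\{i:e_i\neq0\}$, $J=\{i:e_i=0\}$. Rescaling the variables does not change (\ref{piA}), so we take $e_i=1$ for $i\in I$. We write $X_a=\exp q_a$ for the variables in $I$ and $Y_j$ for those in $J$. The bracket vanishes at $e$ exactly when the block $A_{II}$ is zero, that is, when the species in $I$ do not interact with each other. Let $B=(b_{aj})$ be the block $A_{IJ}$, with columns $b_j$. Then
\be
\{q_a,q_c\}=0,\qquad \{q_a,Y_j\}=b_{aj}Y_j,\qquad \{Y_i,Y_j\}=a_{ij}Y_iY_j.
\label{qY}
\ee
We call a real Lie algebra \emph{diagonal} if it has the form $\ft\ltimes V$, where $\ft$ and $V$ are abelian and $\ft$ acts diagonalizably on $V$. The linear part of (\ref{qY}) is the diagonal algebra $\fh_B$ with weights $b_j$.

\begin{theorem}\label{T1}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\pi_A$ is multiplicative for some smooth local group law with identity $e$.
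\item[(ii)] $\pi_A$ vanishes at $e$ and is linearizable there.
\item[(iii)] $A_{II}=0$ and $\rank A=2\rank B$.
\end{enumerate}
When they hold, the group law can be chosen on the whole of $\R_+^I\times\R^J$.
\end{theorem}

\begin{proof}
Each condition implies $A_{II}=0$, which we assume. Row and column operations give $\rank A=2\rank B+\rank(A_{JJ}|_{\ker B})$, where $A_{JJ}$ is regarded as a two-form. A two-form vanishes on $\ker B$ if and only if it lies in the exterior ideal generated by the rows of $B$. Hence (iii) is equivalent to the existence of vectors $\ell_j\in\R^I$ with
\be
a_{ij}+\ell_i\cdot b_j-\ell_j\cdot b_i=0,\qquad i,j\in J.
\label{ell}
\ee
If (\ref{ell}) holds, the functions $y_j=Y_j\exp(\ell_j\cdot q)$ satisfy $\{q_a,y_j\}=b_{aj}y_j$ and $\{y_i,y_j\}=0$. This is a global linearization, and addition of the coordinates $(q,y)$ is a compatible group law. Thus (iii) implies (i) and (ii).

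Under (i), inversion is $-\mathrm{id}$ in exponential coordinates, so the components of $\pi_A$ are odd functions of these coordinates. Therefore either (i) or (ii) provides coordinates centred at $e$ in which the bracket has no quadratic terms. After a linear change they agree with $(q,Y)$ to first order. Write them as $\tilde q_a$ and $\tilde Y_j=Y_j+Q_j+O(3)$, with $Q_j$ quadratic. The quadratic part of $\{\tilde Y_i,\tilde Y_j\}$ is
\[
a_{ij}Y_iY_j+\sum_a\Big(\frac{\partial Q_i}{\partial q_a}\,b_{aj}Y_j-\frac{\partial Q_j}{\partial q_a}\,b_{ai}Y_i\Big),
\]
and it must vanish. Let $\ell_{ia}$ be the coefficient of $q_aY_i$ in $Q_i$. Then the coefficient of $Y_iY_j$ above is the left-hand side of (\ref{ell}).
\end{proof}

\begin{corollary}
The bracket $\pi_A$ is a PL structure, for a suitable $e$, if $\rank A\le2$, if the interaction graph is bipartite, and for all open and periodic Volterra lattices. It is never one if $\rank A\geq4$ and $a_{ij}\neq0$ for all $i\neq j$. For $n=4$ it is one if and only if (\ref{four}) holds.
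\end{corollary}

\begin{proof}
In rank two, let $I$ consist of one species with a nonzero row. For a bipartite graph, let $I$ be one of its two parts. The only non-bipartite Volterra lattices are the periodic ones with $n=2r+1$, and for them $I=\{2,4,\dots,2r\}$ gives $\rank B=r$. If all pairs interact, then $|I|\leq1$, and (iii) forces $\rank A\le2$. Finally, let $n=4$. If the Pfaffian vanishes, then $\rank A\le2$. Otherwise any two rows are independent, so (iii) can be met exactly when some $a_{ij}$ with $i\ne j$ vanishes.
\end{proof}

In particular, the phenomenon found in~\cite{BBM} is universal for $n\le3$ and exceptional for $n\geq4$.

\subsection{A family of non-abelian group laws}

Let $\fh=\ft\ltimes V$ be diagonal, and write the points of $\fh^*$ as $(q,y)\in\ft^*\times V^*$. The linear bracket is given by $\{q(t),y(v)\}=y([t,v])$, all other brackets being zero. Let $W:\ft^*\to\mathfrak{gl}(V)$ be a linear map whose values commute with each other and with the action of $\ft$. With dual bases $t_a$ and $t^a$, define an operator on $V\otimes V$ by
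\be
\Omega=\sum_a\big(\ad t_a\otimes W_{t^a}+W_{t^a}\otimes\ad t_a\big).
\label{Om}
\ee

\begin{lemma}\label{L1}
Suppose that
\be
\Omega(v\otimes v')=\Omega(v'\otimes v)\qquad\mbox{for all } v,v'\in V.
\label{sym}
\ee
Then the linear bracket on $\fh^*$ is multiplicative for the group law
\be
(q,y)(q',y')=\big(q+q',\;y\circ e^{W_{q'}/2}+y'\circ e^{-W_q/2}\big).
\label{law}
\ee
\end{lemma}

\begin{proof}
Put $U'=e^{W_{q'}/2}$ and $U=e^{-W_q/2}$, so that the coproduct is $\Delta y(v)=y(U'v)+y'(Uv)$. The brackets involving $\Delta q$ are preserved because $U$ and $U'$ commute with $\ft$. In the remaining bracket only the mixed terms contribute, and they give
\[
\{\Delta y(v),\Delta y(v')\}=\tfrac12\,(yU'\otimes y'U)\,\Omega(v\otimes v'-v'\otimes v)=0.\qedhere
\]
\end{proof}

Suppose that $W_q$ is diagonal in the basis of weight vectors, with entries $w_j\cdot q$. Then (\ref{sym}) becomes
\be
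w_i\cdot b_j+w_j\cdot b_i=0,\qquad i\neq j.
\label{wb}
\ee
With $\chi_j=\prod_aX_a^{w_{aj}}$ and $Y_j=y_j\chi_j^{1/2}$ we obtain the bracket (\ref{qY}) with $a_{ij}=w_i\cdot b_j$ for $i\ne j$, together with the coproduct
\be
\Delta(X_a)=X_a\otimes X_a,\qquad \Delta(Y_j)=Y_j\otimes\chi_j+1\otimes Y_j.
\label{cop}
\ee
The group of~\cite{BBM} is the case $(b_1,b_2)=(\alpha,\beta)$, $(w_1,w_2)=(\gamma/\beta,-\gamma/\alpha)$.

\section{Poisson-Lie groups with Lotka-Volterra coordinates}

We say that a PL group is \emph{of LV type} if a neighbourhood of its identity is Poisson diffeomorphic to an open subset of some $(\R^n,\pi_A)$.

\begin{theorem}\label{T2}
A real PL group is of LV type if and only if its dual Lie algebra is diagonal. In that case it is analytically linearizable at the identity.
\end{theorem}

The condition is necessary by (\ref{qY}). Conversely, the linear bracket of a diagonal algebra is an LV bracket in the variables $(\exp q_a,y_j)$. So we have to prove that a PL group $G$ with diagonal dual $\fh=\ft\ltimes V$ is linearizable. Multiplicativity is essential here: by Theorem~\ref{T1}, every $\fh_B$ with $\dim\ker B\ge2$ is the linear part of a non-linearizable Poisson structure.

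The proof has three parts. We reduce the problem to the cotangent Lie algebroid, we describe the Drinfel'd double, and we show that the algebroid depends only on $\fh$ and on an operator of the form (\ref{Om}).

\subsection{A linearization criterion}

The cotangent Lie algebroid of a Poisson structure $\pi$ has anchor $\pi^\sharp$, and its bracket on one-forms is determined by $[df,dg]=d\{f,g\}$. The principle that $\pi$ can be linearized by linearizing this algebroid appears, in the smooth setting, in~\cite{FM}. We need an analytic version at a point, which we prove with the Euler-like vector fields of~\cite{BLM}.

\begin{lemma}\label{L2}
Let $\pi$ be an analytic Poisson structure near $0\in\R^n$ with $\pi(0)=0$. Suppose that there is an analytic frame of one-forms $\theta_i$ such that $[\theta_i,\theta_j]=\sum_lc_{ij}^l\theta_l$ with constant $c_{ij}^l$, and such that the vector fields $\pi^\sharp\theta_i$ are linear. Then $\pi$ is analytically linearizable.
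\end{lemma}

\begin{proof}
For functions $f=(f_1,\dots,f_n)$ put
\[
(\partial f)_{ij}=(\pi^\sharp\theta_i)f_j-(\pi^\sharp\theta_j)f_i-\sum_lc_{ij}^lf_l.
\]
Every vector field $T$ satisfies $(\mathcal L_T\pi)(\theta_i,\theta_j)=-(\partial f)_{ij}$ with $f_i=\theta_i(T)$. This is the usual formula for the Poisson differential.

Let $E$ be the Euler field, $g_i=\theta_i(E)$ and $P_{ij}=\pi(\theta_i,\theta_j)$. Since $[E,\pi^\sharp\theta_i]=0$, we have
\[
\pi(\mathcal L_E\theta_i,\theta_j)=-(\mathcal L_E\pi)(\theta_i,\theta_j)=\pi(\theta_i,\mathcal L_E\theta_j).
\]
The Leibniz rule then gives $E(P_{ij})=-(\mathcal L_E\pi)(\theta_i,\theta_j)=(\partial g)_{ij}$.

On analytic germs vanishing at $0$, the operator $E$ is inverted by dividing each homogeneous component by its degree. This inverse commutes with $\partial$, so $P=\partial(E^{-1}g)$. Define $T$ by $\theta_i(T)=E^{-1}g_i$. Then $\mathcal L_T\pi=-\pi$ and $T=E+O(|x|^2)$. By Poincar\'e's theorem there are analytic coordinates in which $T$ is the Euler field. In them the components of $\pi$ are homogeneous of degree one.
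\end{proof}

\subsection{The structure of the double}

By moving the kernel of the action into $V$, we may assume that $\ft$ acts faithfully. Then $V$ is the nilradical of $\fh$. Write $V=\bigoplus_\mu V_\mu$ for the weight decomposition, in which the zero weight may occur. The weights span $\ft^*$.

Let $\fd=\fh\oplus\fg$ be the double. It has a nondegenerate invariant form $\la\,,\ra$ for which $\fh$ and $\fg$ are Lagrangian subalgebras. Put $\fp=V^\perp$. For $t\in\ft$, let $\sigma_t$ be the semisimple part of $\ad t$ on $\fd$.

\begin{lemma}\label{L3}
(i) We have $[\fp,\fp]\subset V$ and $[V,\fd]\subset\fp$. Let $\rho$ be the resulting representation of the abelian algebra $\fp/V$ on $V$, and let $z_i,z^i$ be dual bases of $\fp/V$. Then $\Omega=\sum_i\rho(z_i)\otimes\rho(z^i)$ has the form (\ref{Om}) and satisfies (\ref{sym}).

(ii) For a suitable choice of the complement $\ft$ of $V$ in $\fh$, the double is an orthogonal sum of two ideals $\fd^i=F^i\oplus\fa^i\oplus V^i$, $i=1,2$. Here $V=V^1\oplus V^2$, the space $F^i$ is dual to $V^i$, and $\fa=\fa^1\oplus\fa^2$ is an abelian subalgebra with $\ft\subset\fa$ and $\fp=\fa\oplus V$. Moreover:
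\begin{enumerate}
\item[(a)] $\fd^1$ is graded, with $F^1,\fa^1,V^1$ in degrees $-1,0,1$, and $[\ft,F^1]\subset F^1$;
\item[(b)] $\Omega$ vanishes on $V^2\otimes V$, and the ideal generated by $V^2$ lies in $\fp$;
\item[(c)] for $f\in F^2$ we have $[t,f]=\sigma_tf+n_tf$, with $\sigma_tf\in F^2$ and $n_tf\in V^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: proof of (i).} We have $\fh\subset\fp$. By invariance, $[V,V]=0$ gives $[V,\fd]\subset\fp$, and $[\fh,\fh]\subset V$ gives $[\fp,\fh]\subset\fh^\perp=\fh$. So $\fp$ acts on $\fh$ by derivations. A derivation of a solvable Lie algebra takes values in the nilradical~\cite[Ch.~III]{Jac}, whence $[\fp,\fh]\subset V$. By invariance again, $[\fp,\fp]\subset\fh$. The complement $\fs=\fp\cap\fg$ of $\fh$ in $\fp$ therefore satisfies $[\fs,\fs]\subset\fh\cap\fg=0$, and it follows that $[\fp,\fp]\subset V$.

The form identifies $\fs$ with $\ft^*$, and $\Omega$ is (\ref{Om}) with $W=\rho|_\fs$. For $v\in V$ and $f\in\fd$, the class of $[v,f]$ in $\fp/V$ is determined by
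\be
\la[v,f],z\ra=\la\rho(z)v,f\ra,\qquad z\in\fp.
\label{vf}
\ee
Hence
\be
[[v,f],v']=\sum_i\la\rho(z_i)v,f\ra\,\rho(z^i)v'.
\label{triple}
\ee
The left-hand side is symmetric in $v,v'$ by the Jacobi identity and $[v,v']=0$. This is (\ref{sym}).

\emph{Step 2: the zero weight part of $\fp$ is abelian.} The algebra $\ft$ acts diagonalizably on $V$, on $\fp/V$ and on $\fd/\fp\cong V^*$. So $\fd$ is a sum of generalized weight spaces $\fd_\mu$, and $\fp=\fp_0\oplus\bigoplus_{\mu\neq0}V_\mu$. The second summand is an ideal of $\fp$, so the projection $\fs_0$ of $\fs$ to $\fp_0$ is abelian. We have $\fp_0=\fh_0\oplus\fs_0$ with $\fh_0=\ft\oplus V_0$.

Take $\mu\neq0$, $v\in V_\mu$, $f\in\fd_{-\mu}$ and $x\in\fh_0$, and extend $\mu$ by zero on $V_0$. Then $[x,v]=\mu(x)v$, while $[x,f]+\mu(x)f$ lies in $\fp\cap\fd_{-\mu}\subset V$. Consequently $[x,[v,f]]=0$. By (\ref{vf}), $\la[v,f],t\ra=\mu(t)\la v,f\ra$, so these elements $[v,f]$ span $\fp_0$ modulo $\fh_0$. Thus $\fh_0$ is central in $\fp_0$, and $\fp_0$ is abelian.

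\emph{Step 3: the operator $\Omega$.} On $V_\mu\otimes V_\nu$ we have $\Omega=1\otimes W_\mu+W_\nu\otimes1$. For $\mu\neq\nu$, the two sides of (\ref{sym}) lie in the independent spaces $V_\mu\otimes V_\nu$ and $V_\nu\otimes V_\mu$. So $\Omega$ vanishes on $V_\mu\otimes V_\nu$, and $W_\nu$ is a scalar on $V_\mu$.

Put $R_\mu=W_\mu|_{V_\mu}$. By (\ref{sym}), $1\otimes R_\mu+R_\mu\otimes1$ kills $\Lambda^2V_\mu$. Call $\mu$ \emph{active} if $R_\mu\neq0$. For an active weight, $\mu\neq0$, and either $\dim V_\mu=1$, or $\dim V_\mu=2$ and $R_\mu$ is traceless. Since the weights span $\ft^*$, the image of $\fp/V$ in $\mathfrak{gl}(V_\mu)$ is then $\mathcal R_\mu=\mathrm{span}(1,R_\mu)$.

For active $\mu$, let $\fa_\mu\subset\fp/V$ be the image of $[V_\mu,\fd]$. By (\ref{vf}), $\fa_\mu^\perp$ is the kernel of the action on $V_\mu$, so $\dim\fa_\mu=\dim\mathcal R_\mu$. By (\ref{triple}), the element $[v,f]$ with $v\in V_\mu$ acts as zero on $V_\nu$ for $\nu\neq\mu$, and as $\la v,f\ra R_\mu+\la R_\mu v,f\ra1$ on $V_\mu$. These operators span $\mathcal R_\mu$. Hence $\fa_\mu$ maps isomorphically onto $\mathcal R_\mu$ and is nondegenerate. In particular, some $z_\mu\in\fp_0$ acts as the identity on $V_\mu$ and as zero on the other weight spaces of $V$.

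\emph{Step 4: the active weights split off.} The eigenvalues of $\ad z_\mu$ can be read off from $V$, $\fp/V$ and $\fd/\fp$. Its generalized eigenspaces give a grading $\fd=F_\mu\oplus\mathfrak z\oplus V_\mu$ in degrees $-1,0,1$. Here $\fp_0\subset\mathfrak z$, and $F_\mu$ is dual to $V_\mu$, so that $F_\mu\subset\fd_{-\mu}$.

An element of $\mathfrak z$ acts on $V_\mu$ by an operator $M$, and it is a derivation of the triple product (\ref{triple}). This means that $1\otimes[M,R_\mu]+[M,R_\mu]\otimes1=0$, so $[M,R_\mu]=0$. In both cases of Step 3 the centralizer of $R_\mu$ is $\mathcal R_\mu$. Thus the image of $\mathfrak z$ in $\mathfrak{gl}(V_\mu)$ is $\mathcal R_\mu$.

Now $[V_\mu,F_\mu]$ is the orthogonal in $\mathfrak z$ of the kernel of this action, so it has dimension $\dim\mathcal R_\mu$. It lies in $\fp_0$ and projects onto $\fa_\mu$, hence isomorphically. Therefore
\[
\mathfrak i_\mu=F_\mu\oplus[V_\mu,F_\mu]\oplus V_\mu
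\]
is a nondegenerate ideal. For $\nu\neq\mu$ the space $V_\nu$ lies in $\mathfrak z$ and is orthogonal to $\fp_0$, so it is orthogonal to $\mathfrak i_\mu$. The same holds for $F_\nu$ when $\nu$ is active. Hence the ideals $\mathfrak i_\mu$ are mutually orthogonal. Let $\fd^1$ be their sum, with its induced grading, and let $\fd^2=(\fd^1)^\perp$. Let $V^2\subset\fd^2$ be the sum of the inactive weight spaces. This gives (a) and the first part of (b).

\emph{Step 5: the second ideal.} We have $\fp_0=\fa^1\oplus(\fp_0\cap\fd^2)$. Choose a complement $\fa^2$ of $V_0$ in $\fp_0\cap\fd^2$, and replace $\ft$ by $\fa\cap\fh$. This only shifts $\ft$ by elements of $V_0$, which are central in $\fh$. The space $\mathfrak n=\fa^\perp\cap\fd^2$ is $\fa$-invariant, it contains $V^2$, and $\mathfrak n/V^2\cong(V^2)^*$. Choose a complement $F^2$ of $V^2$ in $\mathfrak n$ that is invariant under all $\sigma_t$. Since $\ft$ acts diagonalizably on $\mathfrak n/V^2$, (c) follows.

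Finally, let $\mathfrak c=\{z\in\fa^2:\rho(z)=0\}$. By (\ref{triple}), $[V^2,\fd]$ acts trivially on $V$, so it lies in $\mathfrak c\oplus V^2$. Also, $\mathfrak c$ commutes with $\fd^1$ and $\fa$ and acts trivially on $\mathfrak n/V^2$, so $[\mathfrak c,\fd]\subset V^2$. Thus $\mathfrak c\oplus V^2$ is an ideal contained in $\fp$, which completes (b).
\end{proof}

\subsection{A normal form for the dressing action}

Let $D\supset P\supset H$ be the local groups of $\fd\supset\fp\supset\fh$. We use the standard description of dressing transformations~\cite{STS,LW}. Under the local diffeomorphism $G\to D/H$, the cotangent Lie algebroid of $G$ is isomorphic to the action algebroid of the left action of $\fh$ on $D/H$. The sections of this algebroid are maps to $\fh$. If $x^\sharp$ denotes the vector field generated by $x$, their bracket is
\be
[\![x,x']\!]=-[x,x']+x^\sharp(x')-x'^\sharp(x).
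\label{alg}
\ee

\begin{lemma}\label{L4}
Near the identity, the cotangent Lie algebroid of $G$ is analytically isomorphic to the action algebroid of $\fh$ acting near the origin of $V^*\times\ft^*\ni(y,\xi)$ by
\be
\begin{array}{lll}
t\in\ft:& \dot y(v')=-y([t,v']),& \dot\xi=0,\\[3pt]
v\in V:& \dot y(v')=-\frac12(y\otimes y)\,\Omega(v\otimes v'),\quad& \dot\xi(t')=y([t',v]).
\end{array}
\label{model}
\ee
In particular, it depends only on $\fh$ and $\Omega$.
\end{lemma}

\begin{proof}
The quotient $P/H$ is an abelian local group, which we identify with $\ft^*$. An element $z\in\fp$ acts on it by $\dot\xi(t')=\la z,t'\ra$. As coordinates on $D/H$ we use
\[
(u,f,\xi)\mapsto\exp(u)\exp(f)\,\xi,\qquad u\in F^1,\quad f\in F^2,\quad\xi\in P/H,
\]
and we put $y=\la u+f,\cdot\,\ra\in V^*$. Recall that $\fd^1$ and $\fd^2$ commute.

Let $v\in V^1$. By (a), $e^{-\ad u}v=v-[u,v]+\frac12[u,[u,v]]$. The last term lies in the abelian algebra $F^1$, and the other two lie in $\fp\cap\fd^1$. So $v^\sharp$ is
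\[
\dot u=\tfrac12[u,[u,v]],\qquad\dot f=0,\qquad\dot\xi(t')=\la[v,u],t'\ra.
\]
By (\ref{vf}) this is already the field (\ref{model}).

For the other generators we need an identity. Let $\psi(z)=\psi(0)+z\psi_1(z)$ be an entire function and let $v\in V^2$. By (b), $\psi(-\ad f)v$ and $\psi_1(-\ad f)v$ lie in $\fp$. Let $K_\psi(f)v$ be the element of $V^2$ that has the same pairing with $F^2$ as $\psi_1(-\ad f)v$. Using $\la v,t'\ra=0$, property (c) and $\fp\perp V$, we get
\begin{align}
\la\psi(-\ad f)v,t'\ra&=\la\psi_1(-\ad f)v,[f,t']\ra\notag\\
&=-\la K_\psi(f)v,\sigma_{t'}f\ra=y\big([t',K_\psi(f)v]\big).
\label{K}
\end{align}
Write $K$ and $L$ for the operators $K_\psi$ associated with $\psi(z)=e^z$ and with $\psi(z)=\varphi(z)=(e^z-1)/z$. Since $K(0)=1$, the operator $K(f)$ is invertible for small $f$.

For $v\in V^2$ we have $e^{-\ad f}v\in\fp$. By (\ref{K}), the field $v^\sharp$ is
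\[
\dot u=0,\qquad\dot f=0,\qquad\dot\xi(t')=y([t',K(f)v]).
\]
An element $t\in\ft$ moves $u$ and $f$ by conjugation and fixes $\xi$. The formula for the differential of the exponential gives
\[
\exp(f+\varepsilon[t,f])=\exp(f+\varepsilon\sigma_tf)\,\exp\big(\varepsilon\,\varphi(-\ad f)n_tf\big)+O(\varepsilon^2).
\]
By (\ref{K}), the field $t^\sharp$ is therefore
\[
\dot u=\sigma_tu,\qquad\dot f=\sigma_tf,\qquad\dot\xi(t')=y([t',L(f)n_tf]).
\]

Now define a new analytic frame of the algebroid by
\[
\hat v=v\ \ (v\in V^1),\qquad\hat v=K(f)^{-1}v\ \ (v\in V^2),\qquad\hat t=t-K(f)^{-1}L(f)n_tf.
\]
Its vector fields are exactly (\ref{model}). It remains to show that its brackets are those of the constant frame.

The fields $v^\sharp$ with $v\in V$ do not move $f$, and $V$ is abelian. So any two $V$-valued functions of $f$ have zero bracket (\ref{alg}). Next, $e^{\sigma_t}$ is an orthogonal automorphism of $\fd$ that preserves $F^2$ and $V^2$ and commutes with every $n_{t'}$. Consequently the maps $x=\hat v$ with $v\in V_\mu$ satisfy
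\[
x(e^{\sigma_t}f)=e^{-\mu(t)}e^{\sigma_t}x(f),
\]
and the maps $x=\hat t'-t'$ satisfy the same relation with $\mu=0$. Differentiating gives $t^\sharp(x)=[t,x]-\mu(t)x$, that is, $[\![t,x]\!]=-\mu(t)x$. Hence
\[
[\![\hat t,\hat t']\!]=0,\qquad[\![\hat t,\hat v]\!]=-\mu(t)\hat v,\qquad[\![\hat v,\hat v']\!]=0,
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{L3}(i), $W=\rho|_\fs$ satisfies the hypotheses of Lemma~\ref{L1}. So $\fh^*$, with its linear bracket and the law (\ref{law}), is a PL group $G_0$ with dual Lie algebra $\fh$. Its Lie algebra has $[(q,0),(0,y)]=(0,-y\circ W_q)$. By invariance of the form, $\ft^*$ acts on $V$ through $W$ in its double. Thus $G$ and $G_0$ have the same operator $\Omega$, and by Lemma~\ref{L4} their cotangent algebroids are locally isomorphic.

On $G_0$, the differentials of the linear coordinates form a frame with constant structure functions and linear Hamiltonian fields. Transport this frame and these coordinates to $G$, and apply Lemma~\ref{L2}.
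\end{proof}

\subsection{Group laws and rigidity}

\begin{corollary}
Suppose that $(A,e)$ satisfies Theorem~\ref{T1}. The local group laws with identity $e$ for which $\pi_A$ is multiplicative, taken up to local Poisson diffeomorphisms fixing $e$, are in bijection with the isomorphism classes of Lie bialgebra structures on $\fh_B$.
\end{corollary}

\begin{proof}
A compatible law determines a Lie bialgebra structure on $\fh_B$, and two laws are equivalent exactly when these are isomorphic. Conversely, take the PL group whose dual is a given Lie bialgebra structure on $\fh_B$. By Theorems~\ref{T1} and~\ref{T2}, this group and $\pi_A$ are both locally isomorphic to the linear bracket on $\fh_B^*$, so the group law can be transported.
\end{proof}

We call vectors $b_1,\dots,b_m$ \emph{non-resonant} if they are nonzero and distinct, and no sum $b_i+b_j$ with $i\neq j$ equals $0$ or one of the $b_l$.

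\begin{corollary}\label{rigid}
Suppose that $B$ has independent rows and non-resonant columns. Then every PL group whose dual structure constants are close enough to those of $\fh_B$ is of LV type.
\end{corollary}

\begin{proof}
Choose $t_0\in\ft$ such that the numbers $b_j(t_0)$ are non-resonant. For a nearby Lie bracket, $\ad t_0$ has simple real eigenvalues near these numbers, with eigenvectors $v_j'$. Its other eigenvalues are near $0$, and their generalized eigenspaces add up to a real subspace $\ft'$ near $\ft$. Eigenvalues of a derivation add under brackets, so
\[
[\ft',\ft']\subset\ft',\qquad[\ft',v_j']\subset\R v_j',\qquad[v_i',v_j']=0.
\]
The action of $\ft'$ on the span of the $v_j'$ is diagonal, and it is faithful by continuity. Hence $\ft'$ is abelian, and Theorem~\ref{T2} applies.
\end{proof}

\section{Deformations compatible with the coproduct map}

Let $G_w=\R_+^k\times\R^m$ be the group with coproduct (\ref{cop}). Take vectors $b_j\in\R^k$ satisfying (\ref{wb}), arbitrary vectors $s_j\in\R^k$ and numbers $r_{ij}=-r_{ji}$. Consider the bivector given, for $i\neq j$, by
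\be
\begin{aligned}
\{q_a,q_c\}&=0,\qquad\{q_a,Y_j\}=b_{aj}Y_j+s_{aj}(1-\chi_j),\\
\{Y_i,Y_j\}&=(w_i\cdot b_j)Y_iY_j+(w_i\cdot s_j)Y_i-(w_j\cdot s_i)Y_j+r_{ij}(1-\chi_i\chi_j).
\end{aligned}
\label{gen}
\ee
This bivector is multiplicative. For the first line, use $\Delta(1-\chi)=(1-\chi)\otimes\chi+1\otimes(1-\chi)$, which holds for any monomial $\chi$ in the $X_a$. For the second line, substitute (\ref{gen}) into
\[
\{\Delta Y_i,\Delta Y_j\}=\{Y_i,Y_j\}\otimes\chi_i\chi_j+1\otimes\{Y_i,Y_j\}+Y_i\otimes\{\chi_i,Y_j\}-Y_j\otimes\{\chi_j,Y_i\}
\]
and use (\ref{wb}).

\begin{theorem}\label{T3}
(i) Let the $b_j$ satisfy (\ref{wb}), let $\tau_j\in\R$, and let $\lambda_{ij}=-\lambda_{ji}$ satisfy $\lambda_{ij}(b_i+b_j)=0$. Put $Y_j'=Y_j+\tau_j(1-\chi_j)$. Then
\be
\begin{aligned}
\{X_a,X_c\}&=0,\qquad\{X_a,Y_j'\}=b_{aj}X_aY_j',\\
\{Y_i',Y_j'\}&=(w_i\cdot b_j)Y_i'Y_j'+\lambda_{ij}(1-\chi_i\chi_j)\qquad(i\neq j)
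\end{aligned}
\label{nf}
\ee
is a PL structure on $G_w$. If all $b_j\neq0$, it is of LV type if and only if $\lambda_{ij}(w_i+w_j)=0$ for all $i,j$.

(ii) Suppose that the $w_j$ span $\R^k$ and are non-resonant. Then every multiplicative bivector on $G_w$ has the form (\ref{gen}). If it is Poisson and all its $b_j$ are nonzero, it has the form (\ref{nf}).
\end{theorem}

\begin{proof}
(i) Write $c_{ij}=w_i\cdot b_j$. Direct substitution shows that (\ref{nf}) is (\ref{gen}) with
\be
s_j=\tau_jb_j,\qquad r_{ij}=c_{ij}\tau_i\tau_j+\lambda_{ij}.
\label{sr}
\ee
For arbitrary $\lambda_{ij}$, the only Jacobi expressions of (\ref{nf}) that can be nonzero are, up to sign,
\be
\begin{array}{ll}
\lambda_{ij}(b_{ai}+b_{aj})(1-\chi_i\chi_j)&\mbox{for }(q_a,Y_i',Y_j'),\\[2pt]
\lambda_{ij}(c_{il}+c_{jl})Y_l'+\mbox{cyclic}\quad&\mbox{for }(Y_i',Y_j',Y_l').
\end{array}
\label{jac}
\ee
Since $c_{il}+c_{jl}=-w_l\cdot(b_i+b_j)$, both vanish under our hypothesis.

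If every $\lambda_{ij}(w_i+w_j)$ is zero, then (\ref{nf}) is an LV bracket. Otherwise, for some pair, the linear part has $[Y_i',Y_j']=-\lambda_{ij}(w_i+w_j)\cdot q\neq0$. Both $Y_i'$ and $Y_j'$ lie in the derived algebra, which is then non-abelian. So the dual Lie algebra is not diagonal.

(ii) The Lie algebra of $G_w$ is diagonal, $\fg=\ft\ltimes\bigoplus_j\R v_j$, and its weights are the $w_j$ up to a common sign, which plays no role. The weights on $\Lambda^2\fg$ are $0$ on $\Lambda^2\ft$, $w_j$ on $\ft\wedge v_j$, and $w_i+w_j$ on $v_i\wedge v_j$. Let $\delta$ be the cocycle of a multiplicative bivector.

The condition $t\cdot\delta(t')=t'\cdot\delta(t)$ says that the component of $\delta(t)$ of weight $\mu\neq0$ is $\mu(t)$ times a fixed vector. These components are precisely those produced by the parameters $s_j$ and $r_{ij}$. After subtracting a bivector (\ref{gen}) with $b_j=0$, we may therefore assume that $\delta(\ft)\subset\Lambda^2\ft$.

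The cocycle condition for $(t,v_j)$ reads $v_j\cdot\delta(t)=t\cdot\delta(v_j)-w_j(t)\delta(v_j)$. The left side has weight $w_j$ and the right side has no component of that weight, so both vanish. Since the $w_j$ span $\R^k$, we get $\delta(t)=0$. By non-resonance, $\delta(v_j)=b_j\wedge v_j$ for some $b_j\in\ft$, and the cocycle condition for $(v_i,v_j)$ is (\ref{wb}). This is the cocycle of (\ref{gen}) with $s=r=0$, which proves the first claim.

The Jacobi identity for $(q_a,q_c,Y_j)$ in (\ref{gen}) is $(b_{aj}s_{cj}-b_{cj}s_{aj})(1-\chi_j)=0$. If $b_j\neq0$, it gives $s_j=\tau_jb_j$. Define $\lambda_{ij}$ by (\ref{sr}). The first line of (\ref{jac}) then gives $\lambda_{ij}(b_i+b_j)=0$.
\end{proof}

For $k=1$, $m=2$ and $\alpha\neq\pm\beta$, part (ii) gives the Proposition of~\cite{BBM} without its quadratic ansatz. The two parameters found there are $\delta=\alpha\tau_1$ and $\epsilon=\beta\tau_2$. The map $Y_j\mapsto Y_j'$ is conjugation by a translation, so that deformation is an inner automorphism of the group, in agreement with Corollary~\ref{rigid}.

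The terms $\lambda_{ij}$, by contrast, cannot be removed by any change of coordinates near the identity. In dimension three they give the $q$-deformed $sl(2)$ bracket of~\cite{book}. In general they are semiclassical counterparts of the liftings of quantum linear spaces~\cite{AS}.

\section{Integrable deformations from products of Poisson-Lie groups}

The $3N$-dimensional systems of~\cite{BBM} use $N$ copies of one bracket. We now let each factor have its own parameters. For $i=1,\dots,N$, take nonzero numbers $\alpha_i,\beta_i,\gamma_i$ and put $p_i=\gamma_i/\beta_i$, $\bar p_i=-\gamma_i/\alpha_i$. On the $i$-th factor, with coordinates $(X_i,Y_i,Z_i)$, set
\[
Y_i'=Y_i+\tau_i(1-X_i^{p_i}),\qquad Z_i'=Z_i+\bar\tau_i(1-X_i^{\bar p_i}).
\]
Then (\ref{nf}) reads
\be
\begin{aligned}
\{X_i,Y_i\}&=\alpha_iX_iY_i',\qquad\{X_i,Z_i\}=\beta_iX_iZ_i',\\
\{Y_i,Z_i\}&=\gamma_i(Y_iZ_i+\bar\tau_iY_i+\tau_iZ_i)+(\gamma_i\tau_i\bar\tau_i+\lambda_i)(1-X_i^{p_i+\bar p_i}),
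\end{aligned}
\label{site}
\ee
where $\lambda_i(\alpha_i+\beta_i)=0$. As in~\cite{BBM,book}, the Casimir function is
\[
\mathcal C_i=\begin{cases}
X_i^{-\gamma_i}|Y_i'|^{\beta_i}|Z_i'|^{-\alpha_i}&\mbox{if }\lambda_i=0,\\[3pt]
X_i^{-p_i}Y_i'Z_i'+\dfrac{\lambda_i}{\gamma_i}\,(X_i^{p_i}+X_i^{-p_i})&\mbox{if }\lambda_i\neq0.
\end{cases}
\]
On the product PL group we introduce the species
\[
x_i=X_iX_{i+1}\cdots X_N,\qquad y_i=x_{i+1}Y_i,\qquad z_i=x_{i+1}Z_i\qquad(x_{N+1}=1)
\]
and the Hamiltonian
\be
\mathcal H=\sum_{i=1}^N(\kappa_ix_i+y_i+z_i)+c_1\log x_N+c_2\log y_N+c_3\log z_N.
\label{H}
\ee
When all $\tau_i,\bar\tau_i,\lambda_i$ vanish, the nonzero brackets among the species are
\[
\{y_i,z_i\}=\gamma_iy_iz_i,\qquad\{u,y_i\}=\alpha_i\,uy_i,\qquad\{u,z_i\}=\beta_i\,uz_i,
\]
where $u$ is any $x_j$ with $j\le i$, or any $y_j$ or $z_j$ with $j<i$. The undeformed flow is thus an LV system with $3N$ species and rank $2N$, and no constraint has to be imposed. For $\kappa_1=1$ and all other $\kappa_i$ and $c_a$ zero, the equations for $x_1$ and the $y_i,z_i$ close. They form the odd-dimensional integrable family of type $[0,N,0]$ of~\cite{KMQ}, whose nested sums of species are also the idea behind the integrals below.

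\begin{theorem}\label{T4}
Define $S_0=0$ and $S_i=(S_{i-1}+\kappa_i)X_i+Y_i+Z_i$. For all values of $\tau_i$ and $\bar\tau_i$, and all $\lambda_i$ with $\lambda_i(\alpha_i+\beta_i)=0$, the functions
\[
S_1,\dots,S_{N-1},\ \mathcal H,\ \mathcal C_1,\dots,\mathcal C_N
\]
are in involution for (\ref{site}) and are independent on a dense open set. Hence the flow of (\ref{H}) is Liouville integrable.
\end{theorem}

\begin{proof}
The sum in (\ref{H}) equals $S_N$, and the logarithms involve only the last factor. For $i<j$, both $S_j$ and $\mathcal H$ are functions of $S_i$ and of the coordinates of the factors after the $i$-th. Those coordinates commute with $S_i$, which proves involutivity.

Group the functions in the pairs $(S_i,\mathcal C_i)$ for $i<N$ and $(\mathcal H,\mathcal C_N)$. Their Jacobian matrix is block triangular with respect to the factors. In each diagonal block, $d\mathcal C_i$ is generically nonzero and $\{X_i,\mathcal C_i\}=0$, whereas
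\begin{align*}
\{X_i,S_i\}&=X_i(\alpha_iY_i'+\beta_iZ_i'),\\
\{X_N,\mathcal H\}&=X_N\big[\alpha_NY_N'(1+c_2/Y_N)+\beta_NZ_N'(1+c_3/Z_N)\big]
\end{align*}
are generically nonzero. So each block has rank two on a dense open set. The bracket has rank $2N$, and we have $N$ Casimirs and $N$ further integrals.
\end{proof}

For $c_1=c_2=c_3=0$, the deformed equations are
\[
\begin{aligned}
\dot X_i&=x_i(\alpha_iY_i'+\beta_iZ_i'),\\
\dot Y_i&=-\alpha_ix_i(S_{i-1}+\kappa_i)Y_i'+x_{i+1}\{Y_i,Z_i\},\\
\dot Z_i&=-\beta_ix_i(S_{i-1}+\kappa_i)Z_i'-x_{i+1}\{Y_i,Z_i\}.
\end{aligned}
\]
The logarithms in (\ref{H}) add growth terms and rational perturbations. The family has $2N$ deformation parameters, plus one for each factor with $\alpha_i+\beta_i=0$. If some $\lambda_i\neq0$, the bracket is not of LV type, by Theorem~\ref{T3}. The case $N=1$, $\lambda_1=0$ is the deformation of~\cite{BBM}.

\section*{Concluding remarks}

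Theorems~\ref{T1} and~\ref{T2} describe the relation between LV brackets and PL groups in both directions and in all dimensions. The compatible group laws need not be solvable. For instance, the standard PL structures on $SU(2)$ and $SL(2,\R)$ have dual $\fh_B$ with $B=(1,1)$. So (\ref{three}) with $\alpha=\beta\neq0$ is locally multiplicative for both of these groups.

Neither hypothesis of the linearization statement in Theorem~\ref{T2} can be dropped. If $V$ is allowed to be non-abelian, $SU(3)$ is a counterexample~\cite{CGR}. If the action is allowed to be non-diagonalizable, consider the five-dimensional Poisson Hopf algebra of~\cite[Example 1.9]{BZ}, whose nonzero brackets are $\{a,b\}=c$ and $\{z,w\}=c^3/3$. Its linear part has the form $\R\ltimes\R^4$ and has rank two, while the bracket itself has rank four.

Three limitations should be noted. Theorem~\ref{T2} is local. The explicit list in Theorem~\ref{T3}(ii) assumes non-resonant $w_j$. Finally, a PL structure of rank greater than two does not by itself make the LV flow integrable, and Theorem~\ref{T4} relies on the nested form of the Hamiltonian. It would be interesting to determine all the deformations (\ref{nf}) that preserve the integrability of a given LV system.

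\end{document}
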